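\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\DD}{\mathbb D}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Ground states and symmetry breaking\\ for an aggregation model with two species}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the global minimizers of the planar two-species energy with Newtonian repulsion and quadratic attraction. Evers, Fetecau and Kolokolnikov identified them in a quadrant of parameters where the energy is convex. We show that, for every mass ratio $M>1$, a single curve divides the whole parameter plane. Above it, an explicit radial state is the unique minimizer. Below it, no minimizer is radial. For all sufficiently large $M$ the curve is the diagonal predicted by linear stability, but for $M\le 3/2$ it is not. For strong cross-interactions the critical mass ratio is exactly $\sqrt2$. The main tool is a monotonicity formula for partial balayage.
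\end{abstract}

\section{Introduction}

Two populations in the plane, with densities $\rho_1$ and $\rho_2$, move according to
\[
\partial_t\rho_i=\nabla\cdot(\rho_i\nabla\Lambda_i),\qquad \Lambda_i=K_s*\rho_i+K_c*\rho_j,\qquad \{i,j\}=\{1,2\},
\]
where
\[
K_s(x)=-\ln|x|+\tfrac12|x|^2,\qquad K_c(x)=-A\ln|x|+\tfrac B2|x|^2 .
\]
Here $A,B>0$ are the ratios of cross- to self-repulsion and of cross- to self-attraction. Species 1 has mass $M>1$ and species 2 has mass $1$. Up to a choice of units, this is the cell sorting model of Evers, Fetecau and Kolokolnikov \cite{EFK}. It is the gradient flow of
\[
E=\frac12\sum_{i=1}^2\iint K_s(x-y)\,d\rho_i(x)\,d\rho_i(y)+\iint K_c(x-y)\,d\rho_1(x)\,d\rho_2(y).
\]
A \emph{minimizer} is a global minimizer of $E$ among pairs of nonnegative measures with these masses. A pair is \emph{radial} if both measures are invariant under the rotations about one common point.

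For one species the ground state is a uniform disk \cite{CFT}. For two species much less is known. Cicalese, De Luca, Novaga and Ponsiglione \cite{CDNP} used rearrangement inequalities to find nested ground states for purely attractive kernels under a density constraint. Sorting in models with diffusion is studied in \cite{BDFS}. Balogh and Harnad \cite{BH} showed that a \emph{fixed} charge placed in a quadratically confined logarithmic gas opens a cavity shaped as a quadrature domain; see also \cite{Roos}. We borrow this idea, although here the charge is itself an unknown.

The closest work is \cite{EFK}, whose equilibria we now recall. Let $\DD_r(c)$ be the open disk of radius $r$ and centre $c$, let $\DD_r=\DD_r(0)$, and put
\[
\alpha_1=M+B,\quad \alpha_2=1+BM,\qquad R_2^2=\frac1{\alpha_2},\quad R_1^2=\frac A{\alpha_1},\quad R_0^2=\frac{M+A}{\alpha_1}.
\]
For $B\ge A$ define $\bar\rho=(\bar\rho_1,\bar\rho_2)$ as follows. If $A\alpha_2\ge\alpha_1$, it is the \emph{target}
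\[
\bar\rho_2=\frac{\alpha_2}\pi\chi_{\DD_{R_2}},\qquad \bar\rho_1=\frac{\alpha_1}\pi\chi_{\DD_{R_0}\setminus\DD_{R_1}}.
\]
Otherwise $A<1$, and it is the \emph{overlap} state
\[
\bar\rho_2=\frac\gamma\pi\chi_{\DD_{1/\sqrt\gamma}},\qquad \bar\rho_1=\frac{\alpha_1}\pi\chi_{\DD_{R_0}}-A\bar\rho_2,\qquad \gamma=\frac{\alpha_2-A\alpha_1}{1-A^2}.
\]
Following \cite{EFK}, we divide $\{B>A\}$ into the regions $D_6$, $D_5$ and $D_4$, where respectively $A<\alpha_1/\alpha_2$, $\alpha_1/\alpha_2<A<\alpha_2/\alpha_1$ and $A>\alpha_2/\alpha_1$.

The main variational result of \cite{EFK} is that $\bar\rho$ is a minimizer when $A<1<B$. The proof rests on convexity. That paper also shows that the target is linearly stable under boundary perturbations in $D_4\cup D_5$, and conjectures that it is a local minimizer there. We know of no later description of the minimizers outside the quadrant $A<1<B$.

\paragraph{Overview of the results of the paper.} The first theorem covers all parameters.

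\begin{thm}\label{T1}
For all $A>0$ and $M>1$ there is $B_*=B_*(A,M)\in[A,\infty]$ with the following properties.
\begin{enumerate}
\item[(i)] If $B>B_*$, then $\bar\rho$ is the unique minimizer, up to translation.
\item[(ii)] If $B<B_*$, then minimizers exist and none of them is radial.
\end{enumerate}
\end{thm}

Linear stability suggests that $B_*=A$. The second theorem shows that this is true for large mass ratios and false in general.

\begin{thm}\label{T2}
\begin{enumerate}
\item[(a)] $B_*=A$ if $A\le1$, and $B_*\le (AM-1)/(M-A)$ if $1<A<M$. Thus $\bar\rho$ is the unique minimizer throughout $D_5\cup D_6$, for every $M>1$.
\item[(b)] $B_*=A$ if $M\ge100A$. Moreover, for each $M'>\sqrt2$ there is $T_0$ such that $B_*=A$ whenever $M\ge M'$ and $AM\ge T_0$. In particular, there is an absolute constant $M_0$ such that
\[
B_*(A,M)=A\qquad\text{for all }A>0\text{ and all }M\ge M_0 .
\]
\item[(c)] The constant $\sqrt2$ is sharp: if $M<\sqrt2$, then $B_*=\infty$ for all large $A$.
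\item[(d)] If $M\le3/2$, then $B_*>A$ for all $A>1$ sufficiently close to $1$.
\end{enumerate}
\end{thm}

Where it is not a ground state, the target is still metastable. Let $c_i$ be the centre of mass of $\rho_i$.

\begin{thm}\label{T3}
Let $B\ge A>1$. There is $\eps>0$ such that $E[\rho]\ge E[\bar\rho]$ whenever, for $i=1,2$, we have $|c_i|<\eps$ and $\supp\rho_i$ lies within distance $\eps$ of $\supp\bar\rho_i$.
\end{thm}

Together with Theorem \ref{T2}(a), this proves the local minimality in $D_4\cup D_5$ conjectured in \cite{EFK}.

Section \ref{S2} sets up the tools. Sections \ref{S3} and \ref{S4} treat the overlap state and the target. Section \ref{S5} concerns general radial states and completes the proof of Theorem \ref{T1}. Parts (b)--(d) of Theorem \ref{T2} are proved in Section \ref{S6}.

\section{Preliminaries}\label{S2}

\subsection{General preliminaries}

\paragraph{Notation.} We identify $\mathbb R^2$ with $\mathbb C$. For a measure $\rho\ge0$ with mass $m$ and centre of mass $c_\rho$, set
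\[
U^\rho=-\ln|\cdot|*\rho,\quad I(\rho,\rho')=\int U^\rho d\rho',\quad I(\rho)=I(\rho,\rho),\quad V(\rho)=\int|x-c_\rho|^2d\rho .
\]
Let $\omega_\alpha[\rho]$ be the measure of density $\alpha/\pi$ on the disk with the same mass and centre as $\rho$. Define
\[
F_\alpha(\rho)=\frac12I(\rho)+\frac\alpha2V(\rho)-m^2\Big(\frac38-\frac14\ln\frac m\alpha\Big).
\]
The constant is chosen so that $F_\alpha(\omega_\alpha[\rho])=0$. We have $F_\alpha(A\rho)=A^2F_{\alpha/A}(\rho)$. Also, $F_\alpha(\rho)$ is unchanged if $\rho$ is dilated by $\lambda$ and $\alpha$ is replaced by $\alpha/\lambda^2$. Finally, put
\[
K(x)=K_s(x)-\tfrac34\ge-\tfrac14,\qquad Q(\rho,\rho')=\int K*\rho\,d\rho',\qquad Q(\rho)=Q(\rho,\rho)=2F_m(\rho).
\]
We also write $K(r)$ for the value of $K$ at $|x|=r$.

\paragraph{Classical inequalities.} We use the following facts for compactly supported measures.
\begin{enumerate}
\item[(P1)] $I$ is positive definite on signed measures of zero mass and finite energy \cite[Lemma I.1.8]{ST}.
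\item[(P2)] With $\omega=\omega_\alpha[\rho]$, we have $F_\alpha(\rho)\ge\frac12I(\rho-\omega)\ge0$. Indeed, the difference of the first two quantities is $\int(U^\omega+\frac\alpha2|x-c_\rho|^2)\,d(\rho-\omega)$, and the integrand is constant on the disk and larger outside. Optimizing in $\alpha$ gives $I(\rho)\ge\frac14-\frac12\ln(2V(\rho))$ when $m=1$.
\item[(P3)] If $0\le\rho\le\alpha/\pi$ and $k$ is a radially nonincreasing kernel, then replacing $\rho$ by $\omega_\alpha[\rho]$ does not decrease $\int k*\rho\,d\rho$. This is the Riesz inequality combined with the bathtub principle \cite{LL,CDNP}.
\item[(P4)] If $0\le\rho\le\alpha/\pi$, then $|\nabla U^\rho|\le\sqrt{\alpha m}$. This is the Ahlfors--Beurling inequality. It follows from the bathtub principle, since the positive superlevel sets of $\re(1/x)$ are disks.
\item[(P5)] If $m=1$, $\alpha>0$ and $p\in\mathbb C$ with $|p|<1$, then
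\[
\frac12I(\rho)+\frac\alpha2\int\big(|y|^2+\re(py^2)\big)d\rho\ge\frac38+\frac14\ln\big(\alpha(1-|p|^2)\big).
\]
This is the variational characterization of the elliptic law \cite{HP}; equality holds for a uniform ellipse.
\end{enumerate}

\subsection{Variational approach}

\paragraph{Properties of minimizers.} Put $\sigma_i=\rho_i+A\rho_j$, and let $m_{\sigma_i}$ be its mass. Then
\[
\Lambda_i=U^{\sigma_i}+\tfrac{\alpha_i}2|x-a_i|^2+\text{const},\qquad a_1=\frac{Mc_1+Bc_2}{\alpha_1},\quad a_2=\frac{c_2+BMc_1}{\alpha_2}.
\]

\begin{lem}\label{Lmin}
Minimizers exist. For each minimizer and $i=1,2$:
\begin{enumerate}
\item[(a)] $\Lambda_i$ attains its minimum at every point of $\supp\rho_i$.
\item[(b)] For $x\in\supp\rho_i$ and $r>0$, we have $\int\ln_+\frac r{|x-y|}\,d\sigma_i(y)\le\frac12\alpha_ir^2$. Moreover $\rho_i\le\alpha_i/\pi$ and $\Lambda_i\in C^1$.
\item[(c)] $\supp\rho_i$ lies in the closed disk with centre $a_i$ and radius $\sqrt{m_{\sigma_i}/\alpha_i}$.
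\end{enumerate}
\end{lem}

\begin{proof}
Both kernels are lower semicontinuous and bounded below by $c|x|^2-C$ for some $c>0$. Minimizing sequences are therefore tight after translation, and minimizers exist.

Let $\lambda_i$ be the $\rho_i$-average of $\Lambda_i$. Moving mass to a small disk shows that the average of $\Lambda_i$ on any disk is at least $\lambda_i$. As $U^{\sigma_i}$ is superharmonic, $\Lambda_i\ge\lambda_i$ everywhere. Equality then holds $\rho_i$-a.e., and on $\supp\rho_i$ by lower semicontinuity. This proves (a). Since $\Lambda_i\to\infty$ at infinity, the supports are compact.

The first inequality in (b) says that the mean of $\Lambda_i$ on $\partial\DD_r(x)$ is at least $\Lambda_i(x)$. It gives $\rho_i(\DD_{r/e}(x))\le\alpha_ir^2/2$, so $\rho_i$ has a bounded density and $\Lambda_i\in C^1$. Letting $r\to0$ at Lebesgue points gives $\rho_i\le\alpha_i/\pi$.

Outside the disk in (c), the function $U^{\sigma_i}+m_{\sigma_i}\ln|x-a_i|$ is bounded and superharmonic. It is therefore at least its minimum on the boundary circle. The remaining part $\frac{\alpha_i}2|x-a_i|^2-m_{\sigma_i}\ln|x-a_i|$ of $\Lambda_i$ increases strictly with $|x-a_i|$ there. So $\Lambda_i$ has no minimum point outside the closed disk.
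\end{proof}

\paragraph{Decomposition of the energy.} Expanding the quadratic terms gives
\[
E=\tfrac12I(\rho_1)+\tfrac12I(\rho_2)+AI(\rho_1,\rho_2)+\tfrac{\alpha_1}2V(\rho_1)+\tfrac{\alpha_2}2V(\rho_2)+\tfrac{BM}2|c_1-c_2|^2 .
\]
Since $V(\rho_1+A\rho_2)=V(\rho_1)+AV(\rho_2)+\frac{AM}{M+A}|c_1-c_2|^2$, the energy differs by a constant from
\begin{equation}\label{G}
G=F_{\alpha_1}(\rho_1+A\rho_2)-F_{\alpha_1}(A\rho_2)+F_{\alpha_2}(\rho_2)+\frac\kappa2|c_1-c_2|^2,\qquad\kappa=\frac{M^2(B-A)}{M+A}.
\end{equation}
The difference of the first two terms depends on $\rho_2$ only through $AI(\rho_1,\rho_2)$ and $c_2$. Hence, for any probability measure $\nu$ of finite energy with $c_\nu=c_2$,
\begin{equation}\label{key}
G=F_{\alpha_1}(\rho_1+A\nu)+AI(\rho_1,\rho_2-\nu)+F_{\alpha_2}(\rho_2)-A^2F_{\alpha_1/A}(\nu)+\frac\kappa2|c_1-c_2|^2 .
\end{equation}

\subsection{Partial balayage}

Let $\mu$ be a compactly supported probability measure with bounded density. Call a probability measure $\nu$ with bounded density a \emph{sweeping} of $\mu$ if $u=U^\mu-U^\nu$ is nonnegative and compactly supported. Then $\nu=\mu+\Delta u/2\pi$, so $c_\nu=c_\mu$.

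We use the following standard result \cite{GS}. For each $\beta>0$ there is a smallest function $u_\beta\ge0$ such that $\mu_\beta:=\mu+\Delta u_\beta/2\pi\le\beta/\pi$. The measure $\mu_\beta$ is a sweeping of $\mu$, called its partial balayage, and $\mu_\beta=\beta/\pi$ on $\{u_\beta>0\}$.

\begin{lem}[Monotonicity formula]\label{Lmono}
Let $\phi(\beta)=F_\beta(\mu_\beta)$.
\begin{enumerate}
\item[(a)] $\phi(\beta)\le F_\beta(\mu)$, and $\phi(\beta)/\beta$ is nondecreasing on $(0,\infty)$.
\item[(b)] If $\supp\mu$ has diameter at most $2$, then $\phi(\beta)/(\beta-1)$ is nondecreasing on $[101,\infty)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\nu=\mu+\Delta u/2\pi$ be any sweeping. Expanding $F_\beta$ about $\mu_\beta$ and integrating by parts, we get
\[
F_\beta(\nu)-F_\beta(\mu_\beta)=\frac12I(\nu-\mu_\beta)+\int\Big(\frac\beta\pi-\mu_\beta\Big)(u-u_\beta)\,dx\ge0,
\]
because $(\beta/\pi-\mu_\beta)u_\beta=0$. So $\phi(\beta)$ is the minimum of $F_\beta$ over all sweepings, one of which is $\mu$.

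It follows that $\phi(\beta)+\frac14\ln\beta$ is a minimum of affine functions of $\beta$, hence concave. Thus $\phi$ is locally Lipschitz. With $\omega=\omega_\beta[\mu]$, for almost every $\beta$ we have
\[
2\phi'=V(\mu_\beta)-V(\omega),\qquad 2\phi=I(\mu_\beta)-I(\omega)+\beta\big(V(\mu_\beta)-V(\omega)\big).
\]
Therefore
\[
2(\beta\phi'-\phi)=I(\omega)-I(\mu_\beta),\qquad 2\big((\beta-1)\phi'-\phi\big)=Q(\omega)-Q(\mu_\beta).
\]
The first expression is nonnegative by (P3), which proves (a).

For (b), let $R=\beta^{-1/2}$. The function $(U^{\delta_0}-U^{\omega_\beta[\delta_0]})*\mu$ competes in the definition of $u_\beta$. It vanishes at distance greater than $R$ from $\supp\mu$, so $\supp\mu_\beta$ has diameter at most $2+2R$. For $\beta\ge101$ we have $1+1/R>11.04>e^{2.4}$ and $R<0.1$, so
\[
K(2+2R)-K(2R)=2+4R-\ln(1+1/R)<0 .
\]
As $K(r)$ is convex, the nonincreasing kernel $k(r)=K(\min\{r,2R\})$ satisfies $K\le k$ on $(0,2+2R]$. It equals $K$ on $(0,2R]$. Applying (P3) to $k$ gives $Q(\mu_\beta)\le Q(\omega)$.
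\end{proof}

\section{Overlap equilibrium}\label{S3}

\begin{prop}\label{Pover}
If $B>A$ and $A\alpha_2<\alpha_1$, the overlap state is the unique minimizer up to translation.
\end{prop}

\begin{proof}
Here $A<1$, and $\gamma=1+(M-A)(B-A)/(1-A^2)>0$. By \eqref{G},
\[
G=F_{\alpha_1}(\rho_1+A\rho_2)+(1-A^2)F_\gamma(\rho_2)+\frac\kappa2|c_1-c_2|^2+\text{const}.
\]
The three terms are nonnegative. By (P2), they vanish together exactly at the translates of $\bar\rho$. This pair is admissible, that is, $\bar\rho_1\ge0$. Indeed, $A\gamma\le\alpha_1$ is equivalent to $A\alpha_2\le\alpha_1$, and $\gamma\ge1+(B-A)/(M+A)=R_0^{-2}$.
\end{proof}

\section{Target equilibrium}\label{S4}

In this section $B\ge A$ and $A\alpha_2\ge\alpha_1$, so that $\kappa\ge0$ and $R_2\le R_1$.

Take $\nu=\omega_{\alpha_1/A}[\rho_2]$ in \eqref{key}; this is a disk of radius $R_1$. For the target every term vanishes, so $G[\bar\rho]=0$. \emph{Thus the target is a minimizer if and only if $G\ge0$.}

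If $F_{\alpha_2}(\rho_2)=0$, then $\rho_2$ is a disk of radius $R_2$ and $\nu$ is a sweeping of it. All terms of \eqref{key} are then nonnegative. By (P2), we conclude that
\begin{equation}\label{uniq}
B>A,\quad F_{\alpha_2}(\rho_2)=0,\quad G\le0\qquad\Longrightarrow\qquad\rho\text{ is a translate of }\bar\rho .
\end{equation}

\subsection{The region $D_5$}

Let $\rho$ be a minimizer, and apply Lemma \ref{Lmono} to $\mu=\rho_2$. Taking $\nu=\mu_{\alpha_1/A}$ in \eqref{key} gives
\begin{equation}\label{low}
G\ge F_{\alpha_2}(\rho_2)-A^2\phi(\alpha_1/A).
\end{equation}

\begin{prop}\label{PD5}
If $B>A$ and $\alpha_1/\alpha_2\le A<\alpha_2/\alpha_1$, the target is the unique minimizer up to translation.
\end{prop}

\begin{proof}
Since $\alpha_1/A\le\alpha_2$, Lemma \ref{Lmono}(a) gives $\phi(\alpha_1/A)\le\frac{\alpha_1}{A\alpha_2}F_{\alpha_2}(\rho_2)$. So every minimizer satisfies
\[
0\ge G\ge\Big(1-\frac{A\alpha_1}{\alpha_2}\Big)F_{\alpha_2}(\rho_2).
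\]
Hence $F_{\alpha_2}(\rho_2)=0$, and \eqref{uniq} applies.
\end{proof}

\subsection{Dependence on the cross-attraction}

Fix $A>1$ and $M$. After a dilation by $\sqrt{\alpha_1/(M+A)}$, the functional $G$ becomes
\begin{equation}\label{GB}
G_B=F_{M+A}(\rho_1+A\rho_2)-F_{M+A}(A\rho_2)+F_b(\rho_2)+\frac{M^2(B-A)}{2(M+B)}|c_1-c_2|^2,
\end{equation}
where $b=(M+A)(1+BM)/(M+B)$. Both $b$ and the last coefficient increase strictly with $B$.

\begin{prop}\label{PB}
Let $B'>B\ge A>1$. If the target is a minimizer for $B$, then the target is the unique minimizer for $B'$, up to translation.
\end{prop}

\begin{proof}
Let $(\rho_1,\mu)$ minimize $G_{B'}$, and let $b'>b$ correspond to $B'$. Replacing $\mu$ by its sweeping $\mu_b$ does not increase the difference of the first two terms in \eqref{GB}. Using $G_B\ge0$ and Lemma \ref{Lmono}(a), we obtain
\[
0\ge G_{B'}[\rho_1,\mu]\ge G_B[\rho_1,\mu_b]+F_{b'}(\mu)-\phi(b)\ge\Big(1-\frac b{b'}\Big)F_{b'}(\mu).
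\]
Now apply \eqref{uniq}.
\end{proof}

\subsection{Local minimality}

\begin{lem}\label{Lsep}
Let $B\ge A>1$ and let $\rho$ be compactly supported with $c_2=0$. Suppose that $R_2\le r<r'\le R_1$ and
\[
\supp\rho_2\subset\overline{\DD}_r,\qquad\rho_1(\DD_{r'})=0,\qquad r'+\tfrac{M}{M+A}|c_1|\le R_0,\qquad Ar^2\le r'^2 .
\]
Then $G\ge0$.
\end{lem}

\begin{proof}
We may assume that the energy is finite. Let $\nu=\omega_{\alpha_1/A}[\rho_2]$, and set
\[
\xi_1=\rho_1+A\nu-\omega_{\alpha_1}[\rho_1+A\nu],\qquad\xi_2=\rho_2-\bar\rho_2 .
\]
Since $U^{\bar\rho_2}\ge U^\nu$, identity \eqref{key} and (P2) give
\[
G\ge\tfrac12I(\xi_1)+\tfrac12I(\xi_2)+AI(\rho_1,\xi_2).
\]
The disks carrying $A\nu$ and $\omega_{\alpha_1}[\rho_1+A\nu]$ both contain $\DD_{r'}$, and both have density $\alpha_1/\pi$. So $\xi_1$ vanishes on $\DD_{r'}$, and $U^{\xi_1}-U^{\rho_1}$ is affine there. The moments $q_k=\int y^kd\xi_2$ vanish for $k=0,1$. Hence $I(\rho_1,\xi_2)=I(\xi_1,\xi_2)$.

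For $r<s<r'$, let $\zeta_s$ be the measure $\frac1\pi\re\sum_{k\ge2}\bar q_ks^{-k}e^{ik\vartheta}\,d\vartheta$ on $\partial\DD_s$. It has the same moments $q_k$ as $\xi_2$. Therefore
\[
I(\xi_1,\xi_2)=I(\xi_1,\zeta_s),\qquad I(\xi_2,\zeta_s)=I(\zeta_s)=\sum_{k\ge2}\frac{|q_k|^2}{ks^{2k}} .
\]
By Cauchy--Schwarz, $I(\zeta_s)\le I(\xi_2)$ for every such $s$. Letting $s\downarrow r$ and using $k\ge2$ improves this to $I(\zeta_s)\le(r/s)^4I(\xi_2)$. Letting $s\uparrow r'$, we find
\[
|I(\xi_1,\xi_2)|\le(r/r')^2\sqrt{I(\xi_1)I(\xi_2)},
\]
and $G\ge0$ follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
We have $AR_2^2/R_1^2=\alpha_1/\alpha_2<1$. Translate by $-c_2$ and apply Lemma \ref{Lsep} with $r=R_2+2\eps$ and $r'=R_1-2\eps$, for small $\eps$.
\end{proof}

\section{Radial states and symmetry breaking}\label{S5}

For a radial minimizer centred at the origin, put $m_i(r)=\rho_i(\DD_r)$ and $n_i=m_i+Am_j$. Newton's theorem gives
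\begin{equation}\label{rad}
r\Lambda_i'(r)=\alpha_ir^2-n_i(r),\qquad E=\sum_i\int\Big(\frac{\alpha_i}2r^2-n_i\ln r\Big)dm_i .
\end{equation}

\subsection{Below the diagonal}

\begin{prop}\label{Pbelow}
If $B<A$, no minimizer is radial.
\end{prop}

\begin{proof}
Suppose that $\rho$ is a radial minimizer, and let $r_i$ be the outer radius of $\supp\rho_i$. Then $\Lambda_i'(r_i)=0$. If $r_1=r_2$, this gives $(M+A)\alpha_2=(1+AM)\alpha_1$. Equivalently $(M^2-1)(B-A)=0$, which is false.

Assume that $r_1>r_2$, and choose a circle of radius $s\in(r_2,r_1)$ in $\supp\rho_1$. The support of $\rho_1$ has no gap between $s$ and $r_1$: in a gap $\Lambda_1$ would be strictly subharmonic, and would drop below its minimum. So $n_1(r)=\alpha_1r^2$ on $[s,r_1]$. This means that
\[
\rho_1+A\rho_2=\frac{\alpha_1}\pi\chi_{\DD_{r_1}}+\xi,
\]
where $\xi$ is radial, has zero mass and is supported in $\overline\DD_s$.

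Translate $\xi$ and $\rho_2$ by a vector $h$ with $0<|h|<r_1-s$, and define the new $\rho_1$ by the same equation. It is nonnegative and has mass $M$. The centre of mass of $\rho_1+A\rho_2$ stays at the origin. Moreover, the potential of $\frac{\alpha_1}\pi\chi_{\DD_{r_1}}$ plus $\frac{\alpha_1}2|x|^2$ is constant on $\DD_{r_1}$. Hence the first three terms of \eqref{G} do not change. The last term becomes negative, since $\kappa<0$ and now $c_1\ne c_2$. This is a contradiction.

If $r_2>r_1$, exchange the species in \eqref{G}. The coefficient $\kappa$ becomes $M(B-A)/(1+AM)<0$, and the same argument applies.
\end{proof}

\subsection{Above the diagonal}

\begin{prop}\label{Pabove}
Let $B\ge A>1$. If some minimizer is radial, then the target is a minimizer.
\end{prop}

\begin{proof}
Let $g_i(n)=\frac n2(1-\ln(n/\alpha_i))$, the minimum over $r$ of $\frac{\alpha_i}2r^2-n\ln r$. By \eqref{rad},
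\[
E\ge\int_\Gamma g_1(n_1)\,dm_1+g_2(n_2)\,dm_2,
\]
where $\Gamma$ is the monotone path $r\mapsto(m_1,m_2)$ from $(0,0)$ to $(M,1)$. Equality holds for the target, whose path follows the left and top sides of the rectangle $[0,M]\times[0,1]$. Let $S$ be the part of the rectangle above $\Gamma$. Green's theorem gives
\[
E-E[\bar\rho]\ge\frac A2\iint_Sh\,dm_1\,dm_2,\qquad h=\ln\frac{\alpha_2(m_1+Am_2)}{\alpha_1(Am_1+m_2)} .
\]
Both $h$ and $\chi_S$ are nonincreasing in $m_1$ and nondecreasing in $m_2$. Chebyshev's correlation inequality, applied in each variable, shows that $\iint_Sh$ is at least $|S|$ times the mean of $h$ over the rectangle. It remains to show that this mean is nonnegative.

Write $(m_1,m_2)=(Mx,y)$. Since $\alpha_2/\alpha_1\ge(1+AM)/(M+A)$,
\[
h\ge\ln\frac{\lambda x+(1-\lambda)y}{\lambda'x+(1-\lambda')y},\qquad\lambda=\frac M{M+A},\quad\lambda'=\frac{AM}{1+AM}.
\]
Adding the same inequality with $x$ and $y$ exchanged, we get on the right
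\[
\ln\frac{xy+\lambda(1-\lambda)(x-y)^2}{xy+\lambda'(1-\lambda')(x-y)^2}.
\]
This is nonnegative, because $M+A\le1+AM$ implies $\lambda(1-\lambda)\ge\lambda'(1-\lambda')$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{T1} and \ref{T2}(a)]
Note that $\alpha_2-A\alpha_1=(M-A)(B-A)+1-A^2$. If $A\le1$ and $B>A$, this is positive. Propositions \ref{Pover}, \ref{PD5} and \ref{Pbelow} then give Theorem \ref{T1} with $B_*=A$.

For $A>1$, let $B_*$ be the infimum of those $B\ge A$ for which the target is a minimizer, with $\inf\emptyset=\infty$. Proposition \ref{PB} gives (i). Propositions \ref{Pbelow} and \ref{Pabove} give (ii). Finally, if $1<A<M$ and $B>(AM-1)/(M-A)$, then Proposition \ref{PD5} applies.
\end{proof}

\section{Strong cross-interactions}\label{S6}

\subsection{Reduction to the diagonal}

Let $A>1$. For a fixed pair, $G_B$ is continuous in $B$. Hence $B_*=A$ if and only if $G\ge0$ for $B=A$. We now take $B=A$ and write
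\[
\eta=\frac{\rho_1}M,\quad\mu=\rho_2,\qquad t=\frac MA,\quad T=AM,\quad\tau=\frac1T,\quad\beta=1+t,\quad R=\beta^{-1/2}.
\]
Then $\alpha_1=A\beta$, $\alpha_2=1+T$, $R_0=1$ and $R_1=R$. Formula \eqref{G} becomes
\begin{equation}\label{GQ}
G=\tfrac12Q(\rho_1)+\tfrac12Q(\rho_2)+AQ(\rho_1,\rho_2)+\tfrac{A^2}4\ln(1+t)-\tfrac14\ln(1+T).
\end{equation}
By Lemma \ref{Lmin}(c), each species of a minimizer is supported in a closed unit disk.

If $t\ge100$, Lemma \ref{Lmono} gives
\[
F_{1+T}(\mu)\ge\phi(1+T)\ge\frac Tt\phi(1+t)=A^2\phi(1+t).
\]
By \eqref{low}, $G\ge0$. This proves the first assertion of Theorem \ref{T2}(b).

\subsection{Mass ratios above $\sqrt2$}

We prove the second assertion of Theorem \ref{T2}(b) by contradiction. Take a sequence of parameters with $A>1$, $M\ge M'>\sqrt2$ and $T\to\infty$, and minimizers with $G<0$. We omit the index of the sequence, and $C$ denotes constants independent of it. We know that $t<100$, so we may assume that
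\[
t\to t_\infty\in[0,100],\qquad\tau/t=M^{-2}\to\theta<\tfrac12 .
\]
Place $c_2$ at the origin, and let $r=\max_{\supp\mu}|y|\le2$. We have $a_1=tc_1/\beta$ and $|c_1-a_1|\le1$. Hence $|a_1|\le t$ and $\supp\eta\subset\overline\DD_{1+t}$. We may thus assume that $\eta\to\eta_\infty$ weakly.

\paragraph{Step 1: basic estimates.} Define
\[
W(y)=\frac t2Q(\eta)+K*\eta(y)+\frac{\ln\beta}{4t},\qquad\omega_y=\omega_\beta[\delta_y].
\]
We have $K(\cdot-y)=K*\omega_y+U^{\delta_y}-U^{\omega_y}-\frac1{4\beta}$ and $Q(\omega_y)=\frac12\ln\beta-\frac t{2\beta}$. It follows that
\begin{equation}\label{W}
W(y)=\frac1{2t}Q(t\eta+\omega_y)+\int(U^{\delta_y}-U^{\omega_y})\,d\eta ,
\end{equation}
and both terms are nonnegative. By \eqref{GQ},
\begin{equation}\label{en}
\tau G=\int W\,d\mu+\frac\tau2Q(\mu)-\frac\tau4\ln(1+T)<0 .
\end{equation}
By Lemma \ref{Lmin}(a), $W+\tau K*\mu$ is constant on $\supp\mu$. Its value there is $\int Wd\mu+\tau Q(\mu)$. So \eqref{en} gives, for every $y\in\supp\mu$,
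\begin{equation}\label{star}
\int\Big[\frac{W(y)+W(y')}2+\frac\tau2K(y-y')-\frac\tau4\ln(1+T)\Big]d\mu(y')\le0 .
\end{equation}
Lemma \ref{Lmin}(b), with $i=1$ and radius $R$, gives
\begin{equation}\label{hole}
|x|\ge e^{-1/2}R-r\qquad\text{on }\supp\eta .
\end{equation}
Once we know that $r\to0$, this keeps $\supp\eta$ away from the origin. Then, for $|y|\le r$,
\begin{equation}\label{tay}
W(y)=W(0)+\tfrac12|y|^2+\re\big(\ell y+\tfrac12py^2\big)+O(|y|^3),\qquad p=\int x^{-2}d\eta,
\end{equation}
for some $\ell\in\mathbb C$. The remainder has gradient $O(|y|^2)$, uniformly along the sequence.

Steps 2--4 show that $r\to0$ and $p\to0$. They also provide a fixed $r'>0$ such that eventually
\begin{equation}\label{goal}
\eta(\DD_{r'})=0,\qquad r'\le R,\qquad r'+|a_1|\le1,\qquad r'^2>\sqrt\theta .
\end{equation}

\paragraph{Step 2: the case $t_\infty>0$.} Here $\theta=0$. By \eqref{star} and $K\ge-\frac14$, we have $W\to0$ uniformly on $\supp\mu$.

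Let $y_\infty$ be any subsequential limit of points of $\supp\mu$. By \eqref{W}, lower semicontinuity and (P2), the limit of $t\eta+\omega_y$ is uniform on a unit disk $\DD_1(c)$. With $R_\infty=\lim R<1$, it follows that $\DD_{R_\infty}(y_\infty)\subset\DD_1(c)$ and that $\eta_\infty$ is uniform on $\DD_1(c)\setminus\DD_{R_\infty}(y_\infty)$.

This set determines $y_\infty$, so all such limits coincide. As $c_2=0$, we get $y_\infty=0$ and $r\to0$. Also $a_1\to c$, with $|c|\le1-R_\infty$. The potential $U^{\eta_\infty}$ is affine on $\DD_{R_\infty}$, so $p\to0$. By \eqref{hole}, conditions \eqref{goal} hold with $r'=R_\infty/2$.

\paragraph{Step 3: concentration when $t_\infty=0$.} Let $y,y'\in\supp\mu$ be at distance $d>0$. We claim that
\begin{equation}\label{two}
\frac{W(y)+W(y')}2\ge\frac t8\ln_+\frac{d^2}t-Ct .
\end{equation}
Use a rigid coordinate $z$ in which the two points are $\pm d/2$, and put $X_\pm=|z\mp d/2|^2-1$. On $\supp\eta$, which is uniformly bounded, we have $X_\pm^2\le C(K(z\mp d/2)+\frac14)$. Moreover,
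\[
z^2+1-\frac{d^2}4=-\frac{X_++X_-}2+\frac{X_--X_+}d\,z .
\]
Let $\eta'$ be the image of $\eta$ under $z\mapsto z^2$, and let $\eps=\frac12(K*\eta(y)+K*\eta(y'))+\frac14>0$. The last two observations give $V(\eta')\le C\eps/d^2$.

If $\check\eta$ is the image of $\eta$ under $z\mapsto-z$, then $I(\eta')=I(\eta)+I(\eta,\check\eta)\le2I(\eta)$ by (P1). So (P2) yields $Q(\eta)\ge-\frac14\ln(\eps/d^2)-C$. Since $\frac{\ln\beta}{4t}\ge\frac14-\frac t8$,
\[
\frac{W(y)+W(y')}2\ge\eps-\frac t8\ln\frac\eps{d^2}-Ct\ge\frac t8\ln\frac{d^2}t-Ct .
\]
Together with $W\ge0$, this proves \eqref{two}.

Next, $\tau\le t$ and
\begin{equation}\label{small}
\tau\ln\big(t(1+T)\big)\le t(1+\tau)\le2t .
\end{equation}
Hence $\frac\tau2K(d)-\frac\tau4\ln(1+T)\ge-\frac\tau4\ln_+(d^2/t)-Ct$. Inserting this and \eqref{two} into \eqref{star}, we get
\[
\Big(\frac18-\frac\tau{4t}\Big)\int\ln_+\frac{|y-y'|^2}t\,d\mu(y')\le C\qquad\text{for all }y\in\supp\mu .
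\]
The coefficient is bounded away from zero because $\theta<\frac12$. So there is a fixed $L$ such that $\mu(\DD_{L\sqrt t}(y))>\frac12$ for every $y\in\supp\mu$. Any two of these disks meet. Therefore $r\le C\sqrt t\to0$.

On $\supp\eta$ we have $\nabla\Lambda_1=0$, that is,
\[
\beta(x-a_1)=-\nabla U^\mu(x)-\nabla U^{t\eta}(x).
\]
The last term is at most $\sqrt{t\beta}$ in modulus, by (P4). With \eqref{hole} we obtain $x=x/|x|^2+o(1)$, so $|x|\to1$ uniformly on $\supp\eta$. Thus \eqref{goal} holds with $r'=0.9$, and $\eta_\infty$ is supported on the unit circle.

\paragraph{Step 4: $p\to0$ when $t_\infty=0$.} We have $W(0)\ge\frac t2(Q(\eta)-\frac14)$ and $Q(\mu)\ge I(\mu)-\frac34$. Inserting \eqref{tay} into \eqref{en} therefore gives
\begin{equation}\label{lim}
\frac t2\Big(Q(\eta)-\frac14\Big)+\Big[\frac\tau2I(\mu)+\frac12\int\big(|y|^2+\re(py^2)\big)d\mu-\frac{3\tau}8-\frac\tau4\ln(1+T)\Big]\le Ct^{3/2}.
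\end{equation}
By $r\le C\sqrt t$, $I(\mu)\ge-\ln(2r)$ and \eqref{small}, the bracket is at least $-Ct$. So $Q(\eta_\infty)<\infty$. In particular $\eta_\infty$ has no atoms, and $p_\infty=\lim p$ satisfies $|p_\infty|<1$.

We may now apply (P5) with $\alpha=T$. It bounds the bracket below by $\frac\tau4\ln\frac{1-|p|^2}{1+\tau}$. Dividing \eqref{lim} by $t$ and passing to the limit, we find
\begin{equation}\label{lim2}
\frac12\Big(Q(\eta_\infty)-\frac14\Big)\le\frac\theta4\ln\frac1{1-|p_\infty|^2}.
\end{equation}

Put $e_k=\int x^kd\eta_\infty$, and rotate so that $e_2=|p_\infty|$. On the unit circle, $I(\eta_\infty)=\sum_{k\ge1}|e_k|^2/k$ and $V(\eta_\infty)=1-|e_1|^2$. Hence, for $0\le s<1$,
\begin{align*}
2\Big(Q(\eta_\infty)-\frac14\Big)&\ge\sum_{j\ge1}\frac{|e_{2j}|^2}j\ge\sum_{j\ge1}\frac{2s^j\re e_{2j}-s^{2j}}j\\
&=\ln(1-s^2)-\int\ln|1-sx^2|^2d\eta_\infty\ge\ln\frac{1-s^2}{1-2s|p_\infty|+s^2},
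\end{align*}
where the last step is Jensen's inequality. Choose $s$ with $2s/(1+s^2)=|p_\infty|$. The right side is then $-\frac12\ln(1-|p_\infty|^2)$. Comparing with \eqref{lim2}, we get
\[
\Big(\frac18-\frac\theta4\Big)\ln\frac1{1-|p_\infty|^2}\le0 .
\]
Since $\theta<\frac12$, this forces $p_\infty=0$.

\paragraph{Step 5: conclusion.} In both cases $r\to0$ and $p\to0$. On $\supp\mu$ we have $\nabla(W+\tau K*\mu)=0$. By \eqref{tay}, this reads
\[
(1+\tau)y+\bar\ell+o(r)=-\tau\nabla U^\mu(y).
\]
Integration against $\mu$ gives $\ell=o(r)$. Now evaluate at a point with $|y|=r$, and use (P4) with $\mu\le(1+T)/\pi$. We obtain
\[
r\le(1+o(1))\,\tau\sqrt{1+T}=(1+o(1))R_2 .
\]
Consequently $A\max\{r,R_2\}^2\le(1+o(1))/M\to\sqrt\theta<r'^2$. By \eqref{goal}, Lemma \ref{Lsep} eventually applies with the radii $\max\{r,R_2\}$ and $r'$. It gives $G\ge0$, a contradiction.

This proves the second assertion of Theorem \ref{T2}(b). For the third, take $M'=2$ and $M_0=\max\{2,T_0\}$, and use part (a) when $A\le1$. \qed

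\subsection{Non-radial competitors}

\begin{proof}[Proof of Theorem \ref{T2}(c)]
Fix $M<\sqrt2$ and let $h=A^{-1/4}$. Take $\mu$ uniform on the segment $[-h,h]\times\{0\}$, and $\eta$ uniform on the two segments $[-h,h]\times\{\pm1\}$. As $A\to\infty$,
\[
Q(\mu)=\tfrac14\ln A+O(1),\qquad Q(\eta)=\tfrac18\ln A+O(1).
\]
Squared distances between the species lie in $[1,1+4h^2]$, so $Q(\eta,\mu)\le-\frac14+4/A$. Using $A^2\ln(1+t)\le T$ in \eqref{GQ}, we get
\[
G_A\le\frac{M^2-2}{16}\ln A+O(1).
\]
For every $B\ge A$ we have $1+T\le b\le M^2+T$. Since $c_1=c_2$, formula \eqref{GB} gives $G_B\le G_A+\frac12M^2V(\mu)$. So for large $A$ we have $G_B<0$ for all $B\ge A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}(d)]
Let $f=1/(1+M)\in[\frac25,\frac12)$ and $s=1-2f$. In polar coordinates, set
\[
\Omega=\{s<|x|^2<1,\ \cos2\vartheta>0\},\qquad\rho_2=\frac{\chi_\Omega}{\pi f},\qquad\rho_1=\frac{\chi_{\DD_1\setminus\Omega}}{\pi f}.
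\]
These have masses $1$ and $M$. Since $K*\chi_{\DD_1}=0$ on $\DD_1$, we have $Q(\rho_1)=Q(\rho_2)=-Q(\rho_1,\rho_2)$. By \eqref{GQ}, as $A\downarrow1$,
\[
G=(A-1)\Big[\frac12(f-1-\ln f)-\frac{Q(\chi_\Omega)}{\pi^2f^2}\Big]+O\big((A-1)^2\big).
\]
The bracket is negative by the Appendix.
\end{proof}

\section{Discussion}

For $M\ge M_0$ the symmetry of ground states is completely decided off the diagonal: the minimizer is $\bar\rho$ when $B>A$, and is not radial when $B<A$. The same statement for all $M>1$ is false. For $M\le3/2$ there are parameters in $D_4$ at which the target is a local minimizer but not a global one, so linear stability does not detect the transition.

Several questions remain open. Our proof obtains $M_0$ by compactness and gives no numerical value; we only know that the best constant is finite and at least $3/2$. We have not computed $B_*$ when $A<B_*<\infty$, nor treated $M=\sqrt2$ for large $A$. We also do not identify the shapes of the non-radial minimizers.

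\appendix
\section{Calculation for the two annular sectors}

We show that $Q(\chi_\Omega)>\frac{\pi^2}2f^2(f-1-\ln f)$. Let $\chi$ be the indicator of $\{s<|x|^2<1\}$, where $0<s\le\frac15$. Then
\[
\chi_\Omega=\chi\cdot\Big(\frac12+\frac2\pi\cos2\vartheta-\frac2{3\pi}\cos6\vartheta+\cdots\Big),
\]
and distinct angular modes are orthogonal for $Q$. For the radial mode,
\[
Q(\chi)=Q(\chi_{\DD_{\sqrt s}})=\frac{\pi^2}2s^2(s-1-\ln s).
\]
For $n\ge2$, the Fourier expansion of the logarithmic kernel gives
\[
Q(\chi\cos n\vartheta)=\frac{2\pi^2}{n(n+2)}\int_{\sqrt s}^1\big(r^3-s^{1+n/2}r^{1-n}\big)dr\ge0 .
\]
Keeping only the modes $n=0,2,6$, we obtain
\[
Q(\chi_\Omega)\ge\frac14+s^2\Big[\frac{\pi^2}8(s-1)-\frac14-\Big(\frac{\pi^2}8-\frac12\Big)\ln s\Big]+\frac{(1-s^2)^2}{216}.
\]
The bracket decreases on $(0,\frac15]$ and exceeds $-0.06$ at $s=\frac15$. Hence
\[
Q(\chi_\Omega)>0.25-0.0024+0.0042=0.2518 .
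\]

The function $\frac{\pi^2}2f^2(f-1-\ln f)$ has derivative $\frac{\pi^2}2f(3f-3-2\ln f)$. On $[0.4,0.5]$ the last factor decreases, and it vanishes at some $f_0\in(0.4,0.418)$. The maximum on this interval is therefore
\[
\frac{\pi^2}4f_0^2(1-f_0)<\frac{\pi^2}4(0.418)^2(0.582)<0.251 .
\]

\end{document}
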